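\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\tz}{\widetilde\zeta}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Tr}{Tr}

\title[A residue proof of the de Branges structure theorem]{A residue proof of the de Branges structure theorem on compact real Riemann surfaces}
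\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the structure theorem of Alpay, Pinhas and Vinnikov for de Branges--Rovnyak spaces of half-order differentials on a compact real Riemann surface. The residue theorem and the Riemann--Roch theorem replace operator vessels, determinantal representations and realization theory. A one-dimensional example shows that the original statement needs a correction at the common poles of the two coordinate functions. We prove both directions with this correction and no other additional hypothesis.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The classical case}
Write $R_\alpha f(z)=(f(z)-f(\alpha))/(z-\alpha)$. The structure theorem of de Branges \cite{dB}, in its scalar form, recognizes the Hilbert spaces of analytic functions with reproducing kernel
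\[
\frac{T(z)\overline{T(w)}-1}{-i(z-\overline w)},\qquad T(z)\overline{T(\overline z)}=1,
\]
by two properties. They are invariant under the operators $R_\alpha$, and their inner product satisfies
\[
\ip{R_\alpha f}{g}-\ip{f}{R_\beta g}-(\alpha-\overline\beta)\ip{R_\alpha f}{R_\beta g}=-i f(\alpha)\overline{g(\beta)}.
\]
Theorems of Beurling--Lax type follow by applying this to the orthogonal complement of an invariant subspace of the Hardy space.

\subsection{Compact real Riemann surfaces}
On a compact real Riemann surface, functions are replaced by half-order differentials, $1/(-i(z-\overline w))$ by a Cauchy kernel, and the variable $z$ by two generators $y_1,y_2$ of the function field. Alpay and Vinnikov \cite{AV02} treated finite dimensional spaces in this setting. The general Hilbert space theorem is the main result of Alpay, Pinhas and Vinnikov \cite[Theorem 4.7]{APV}, who deduced from it Beurling--Lax theorems on finite bordered surfaces. A Pontryagin space version appears in \cite{APV2}.

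The proof in \cite{APV} embeds two model operators in a commutative vessel \cite{KLMV,V98} and obtains $T$ as its normalized joint characteristic function. For this it constructs two determinantal representations, proves that they are fully saturated by a study of joint spectra, and computes colligation matrices at poles of arbitrary order. Its converse direction rests on the realization theorem for vessels and on their functional model.

The proof below needs none of these, and we assume no lemma of \cite{APV}. Apart from textbook results, we quote only the description of the real tori in the Jacobian, which is needed to state the theorem.

One point of the statement has to be repaired. The domain of the sections is required in \cite{APV} to contain the points above the singularities of the curve $(y_1,y_2)(X)$, closed up in $\PP^2$. With that hypothesis the direct half of the theorem is false (Example \ref{ex}). The closure must be taken in $\PP^1\times\PP^1$. This can add a requirement only at common poles of $y_1$ and $y_2$. The Beurling--Lax theorems of \cite{APV} already assume analyticity at all the poles, so their use of the structure theorem is unaffected.

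\subsection{The method and its sources}
Let $\cX$ be the given space, and let $r$ be a global meromorphic section with poles in a fixed finite set. Taking residues against $r$ is a bounded functional on $\cX$, represented by some $\Lambda r\in\cX$. We study the space
\[
W=\{r+\Lambda r\}.
\]
It is automatically isotropic for the residue form, and the structure identity makes it stable under multiplication by the two coordinate functions. These two facts force all quotients of elements of $W$ to be meromorphic on the whole surface. So $W$ is a single factor $T$ times the meromorphic sections of a second line bundle, and this is the required formula for the kernel.

Several ingredients are borrowed. Recovering a line bundle from a module with prescribed principal parts is the idea of the Krichever correspondence \cite{Mum,SW}. Encoding a transfer function by an invariant subspace in an indefinite metric is in the spirit of Ball and Helton \cite{BH}. Lemma \ref{lem:global} is a form of Rosenlicht's residue duality \cite[Chapter IV]{Serre}. The boundedness argument in the converse is that of Kre\u\i n and Lax for symmetrizable operators \cite{Krein,Lax}. From \cite{APV} we take the description of the model operators by principal parts, the passage to a colligation condition, and the comparison of signs along the real circles. Formula \eqref{eq:ext} is a version of the model map of \cite{V98}. All of these arguments are given in full.

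\subsection{Structure of the paper}
Section \ref{sec:pre} fixes the notation. Section \ref{sec:main} contains the theorem and the counterexample to its original wording. Four lemmas are proved in Section \ref{sec:lem}, and the theorem in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

\subsection{Compact real Riemann surfaces}
Let $X$ be a compact Riemann surface of genus $g_X$ with function field $\cM(X)$. Let $\tau$ be an antiholomorphic involution of $X$ whose fixed set $X_\R$ is a nonempty union of oriented circles $X_0,X_1,\dots$. The set $X\setminus X_\R$ is either connected or has two components, interchanged by $\tau$. We call $\tau$-invariant sets \emph{symmetric}. For a function or differential $h$ put $h^\#=\overline{\tau^*h}$, and call $h$ \emph{real} if $h^\#=h$. Note that $\Res_{\tau p}\omega^\#=\overline{\Res_p\omega}$.

In the same way, a section $g$ of a line bundle $\cL$ gives a section $g^\#$ of $\cL^\#=\overline{\tau^*\cL}$. A \emph{pairing} on $\cL$ is an isomorphism of $\cL\otimes\cL^\#$ with the canonical bundle, written $fg^\#$, such that $(fg^\#)^\#=gf^\#$. It is unique up to a real factor, and its existence forces $\deg\cL=g_X-1$. We call $\cL$ \emph{admissible} if it is equipped with a pairing and has no nonzero global holomorphic section.

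By Riemann--Roch, any finite set of principal parts then belongs to exactly one global meromorphic section of $\cL$. In particular there is a unique \emph{Cauchy kernel} $K$: the only pole of $K(\cdot,q)$ is a simple one at $\tau q$, and
\begin{equation}\label{eq:cauchy}
i\Res_q fK(\cdot,q)^\#=f(q)\qquad\text{for $f$ holomorphic near $q$.}
\end{equation}
Values of sections are always taken in local frames.

Let $\Delta$ be the bundle of half-order differentials and $L_\zeta$ the flat unitary bundle attached to a point $\zeta$ of the Jacobian. Every line bundle of degree $g_X-1$ is isomorphic to some $\cL_\zeta=L_\zeta\otimes\Delta$. We use the following standard facts from \cite{V93} and \cite[Section 2]{AV02}; see \cite{Fay} for the theta function $\vartheta$ and the prime form $E$.

\begin{proposition}\label{prop:tori}
The points $\zeta$ for which $\cL_\zeta$ has a pairing form a disjoint union of real tori $T_\nu$, where $\nu$ has one entry $\nu_j\in\{0,1\}$ for each circle $X_j$, and $\nu_0=0$. For $\zeta\in T_\nu$, the bundle $\cL_\zeta$ with its standard pairing $f(p)\overline{g(\tau p)}$ is admissible exactly when $\vartheta(\zeta)\ne0$. Its Cauchy kernel is then
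\[
K_\zeta(p,q)=\frac{\vartheta[\zeta](\tau q-p)}{i\,\vartheta[\zeta](0)E(p,\tau q)}.
\]
For $p$ close to $X_j$, the real number $K_\zeta(p,p)$ has sign $(-1)^{\mu_j+\nu_j}$ on the left of $X_j$ and the opposite sign on the right. Here $\mu_j$ does not depend on $\zeta$ or $\nu$.
\end{proposition}

A meromorphic bundle map $T:\cL_\zeta\to\cL_{\tz}$ is a multiplicative function. It preserves the pairings when $T(p)\overline{T(\tau p)}=1$. In that case the poles along $p=\tau q$ cancel in
\begin{equation}\label{eq:KT}
K_T(p,q)=T(p)K_\zeta(p,q)\overline{T(q)}-K_{\tz}(p,q).
\end{equation}
Thus $K_T$ is holomorphic in $(p,\overline q)$ on $\Omega_T\times\Omega_T$, where $\Omega_T\subset X$ is the set of points at which $T$ is holomorphic or extends holomorphically. The map $T$ is \emph{$(\zeta,\tz)$-expansive} if it is meromorphic on $X\setminus X_\R$, preserves the pairings, and $K_T$ is a positive kernel on $\Omega_T$.

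\subsection{The model operators}
Fix an admissible bundle $\cL=\cL_{\tz}$ and an open set $\Omega$. If $h$ is a meromorphic section on $\Omega$ with finitely many poles, let $h_-$ be the global section with the same poles and principal parts, and put $h_+=h-h_-$. For $a\in\cM(X)$ with all its poles in $\Omega$, and $f$ holomorphic on $\Omega$, define
\[
M^af=(af)_+ .
\]
Since $ah_-$ is a global section with all its poles in $\Omega$, we have
\begin{equation}\label{eq:mult}
(ah)_+=M^ah_+,\qquad\text{and hence}\qquad M^aM^b=M^{ab}.
\end{equation}
For a nonconstant real $y\in\cM(X)$ and $\alpha\in\C$ with $y^{-1}(\alpha)\subset\Omega$, put $R^y_\alpha=M^{1/(y-\alpha)}$. We also write $R^y_\infty=M^y$.

Let $\cX$ be a reproducing kernel Hilbert space of holomorphic sections on $\Omega$, with kernel $K_\cX$. Convergence in $\cX$ implies locally uniform convergence. So Taylor coefficients are bounded functionals, and by the closed graph theorem $M^a$ is bounded whenever it maps $\cX$ into itself.

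We shall use the analytic Fredholm theorem in the following form \cite[Chapter I, \S5]{GK}. If $M$ is bounded and $M-M^*$ has finite rank, then $M-\lambda$ is Fredholm of index zero for $\lambda\notin\R$, and $(M-\lambda)^{-1}$ is meromorphic on $\C\setminus\R$.

\subsection{The structure identity}
Let $\cE_y$ be the finite dimensional space of global sections whose pole divisor is bounded by that of $y$. If $f$ is holomorphic on $\Omega\supset y^{-1}(\alpha)$, then
\begin{equation}\label{eq:div}
f=(y-\alpha)R^y_\alpha f+f_\alpha,\qquad f_\alpha=(y-\alpha)\Big(\frac f{y-\alpha}\Big)_-\in\cE_y .
\end{equation}
This is the only way to write $f=(y-\alpha)h+u$ with $h$ holomorphic on $\Omega$ and $u\in\cE_y$. Indeed, if $f=0$ then $u/(y-\alpha)$ is a global holomorphic section, hence zero.

For $u,v\in\cE_y$ and any $\lambda\in\C$ put
\begin{equation}\label{eq:brace}
\{u,v\}=\sum_{y(p)=\lambda}\Res_p\frac{uv^\#}{y-\lambda}=-\sum_{y(p)=\infty}\Res_p\frac{uv^\#}{y}.
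\end{equation}
The two sums agree by the residue theorem, because $uv^\#/y^2$ is holomorphic at the poles of $y$.

We say that $\cX$ satisfies the \emph{structure identity} for $y$ at $(\alpha,\beta)\in\C^2$ if both fibers lie in $\Omega$, the operators $R_\alpha^y,R_\beta^y$ map $\cX$ into itself, and for all $f,g\in\cX$
\begin{equation}\label{eq:SI}
\ip{R^y_\alpha f}{g}-\ip{f}{R^y_\beta g}-(\alpha-\overline\beta)\ip{R^y_\alpha f}{R^y_\beta g}=-i\{f_\alpha,g_\beta\}.
\end{equation}

This is the identity of \cite{APV}. To see this, suppose that the fibers $\{w_l\}$ and $\{v_t\}$ over $\alpha$ and $\beta$ are unramified and that $\alpha\neq\overline\beta$. Then
\[
f_\alpha=(y-\alpha)\sum_l\frac{f(w_l)}{dy(w_l)}\,\frac{\vartheta[\tz](w_l-\cdot)}{\vartheta[\tz](0)E(w_l,\cdot)},\qquad g_\beta(v_t)=g(v_t).
\]
Taking $\lambda=\overline\beta$ in \eqref{eq:brace} turns the right side of \eqref{eq:SI} into
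\[
i(\alpha-\overline\beta)\sum_{l,t}\frac{f(w_l)\overline{g(v_t)}}{dy(w_l)\overline{dy(v_t)}}\,
\frac{\vartheta[\tz](w_l-\tau v_t)}{\vartheta[\tz](0)E(w_l,\tau v_t)},
\]
which is the expression used there. For the remaining $\alpha,\beta$, \eqref{eq:SI} gives its limiting value.

\section{Statement of the structure theorem}\label{sec:main}

Suppose that $y_1,y_2$ are nonconstant real functions generating $\cM(X)$. Let $\Sigma_0\subset X$ be the set of points above the singular points of the curve $(y_1,y_2)(X)\subset\PP^1\times\PP^1$. It is finite and symmetric, and $(y_1,y_2)$ is an injective immersion on $X\setminus\Sigma_0$.

\begin{theorem}\label{thm}
Let $\tz\in T_\nu$ with $\vartheta(\tz)\neq0$, and let $\cX$ be a reproducing kernel Hilbert space of sections of $L_{\tz}\otimes\Delta$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item Let $y_1,y_2$ be as above and let $\gamma_1,\gamma_2\in\R\cup\{\infty\}$. Suppose that the elements of $\cX$ are holomorphic on a connected open set $\Omega$ containing $\Sigma_0$ and the fibers $y_k^{-1}(\gamma_k)$. Suppose also, for $k=1,2$, that $\cX$ is invariant under $R^{y_k}_{\gamma_k}$ and satisfies the structure identity for $y_k$ at one pair $(\alpha_k,\beta_k)$. Then there are $\zeta\in T_\nu$ with $\vartheta(\zeta)\ne0$ and a $(\zeta,\tz)$-expansive map $T$, holomorphic on $\Omega$, such that
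\[
K_\cX(p,q)=T(p)K_\zeta(p,q)\overline{T(q)}-K_{\tz}(p,q).
\]
\item Conversely, let $T$ be $(\zeta,\tz)$-expansive and let $\cX$ be the space with kernel $K_T$. Then its elements are holomorphic on $\Omega_T$. For every nonconstant real $y$ whose poles lie in $\Omega_T$, the space $\cX$ is invariant under $M^y$ and satisfies the structure identity for $y$ at all $\alpha,\beta$ whose fibers lie in $\Omega_T$.
\end{enumerate}
\end{theorem}

In \cite[Theorem 4.7]{APV} the $\gamma_k$ are finite and $\alpha_k,\beta_k$ are close to $\gamma_k$. For such $\alpha_k,\beta_k$ invariance under the corresponding resolvents is automatic, by \eqref{eq:mult} and a Neumann series. The choice $\gamma_k=\infty$ gives \cite[Theorem 4.4]{APV} without its restriction to simple poles.

\begin{remark}
Let $C$ be the closure in $\PP^2$ of the affine curve $(y_1,y_2)(X)\cap\C^2$. The hypothesis in \cite{APV} is that $\Omega$ contains the points above the singular points of $C$. \emph{Every other point of $\Sigma_0$ is a common pole of $y_1$ and $y_2$.}

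This is clear where both functions are finite. Suppose that $y_1(p)=\infty$, that $y_2(p)$ is finite, and that the image $(0:1:0)$ of $p$ under $(1:y_1:y_2)$ is a smooth point of $C$. Then $p$ is the only point where $y_1$ is infinite and $y_2$ finite. Moreover $1/y_1$ or $y_2/y_1$ is a local coordinate at $p$, which forces $1/y_1$ to be one. So $p\notin\Sigma_0$. The same holds with the indices exchanged.

Theorem \ref{thm} therefore contains the original statement whenever the common poles, if there are any, lie in $\Omega$. Some condition at those points is necessary, as we now show.
\end{remark}

\begin{example}\label{ex}
Let $X=\PP^1$ with complex conjugation. There is only one $\zeta$, and $K_\zeta(z,w)=i/(z-\overline w)$. Take
\[
y_1=\frac{1-z^2}{1+z^2},\qquad y_2=\frac{2z}{1+z^2},\qquad\gamma_1=\gamma_2=0,\qquad\Omega=\PP^1\setminus\{i\}.
\]
These functions generate $\cM(X)$, since $z=y_2/(1+y_1)$, and $C$ is a smooth conic. Let $\cX$ be spanned by $f=\sqrt{dz}/(z-i)$, with $\|f\|^2=1/3$.

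Since $f\in\cE_{y_k}$, we have $R^{y_k}_\alpha f=0$ and $f_\alpha=f$ for every $\alpha\in\C$. Also $\{f,f\}=0$, because $ff^\#/y_k=dz/((1+z^2)y_k)$ is holomorphic at $\pm i$. So both sides of \eqref{eq:SI} vanish, and all hypotheses of \cite[Theorem 4.7(a)]{APV} hold. But
\[
K_\cX(-i,-i)+K_\zeta(-i,-i)=\tfrac34-\tfrac12>0,
\]
whereas $|T(z)|^2K_\zeta(z,z)\le0$ throughout the lower half-plane for any $T$. So the conclusion fails.

The proof in \cite{APV} replaces $y_k$ by $1/(y_k-\alpha_k^0)$ and asserts that no new singular points arise. In this example the replacement glues $i$ and $-i$ into a node.
\end{example}

The proof of (a) has four steps. We continue the elements of $\cX$ to $X\setminus X_\R$, show that products of elements of $W$ are global differentials, read off $\zeta$ and $T$ from a divisor, and compare signs. Part (b) uses the same space $W$ in the opposite direction.

\section{Compressed multiplication operators and the residue form}\label{sec:lem}

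Let $\cX$ be a reproducing kernel Hilbert space of holomorphic sections of $\cL=\cL_{\tz}$ on $\Omega$, and write $K=K_{\tz}$. Fix a finite symmetric set $\Sigma\subset\Omega$ that meets every component of $\Omega$. Let $\cR$ be the space of global meromorphic sections of $\cL$ with poles only in $\Sigma$. For sections meromorphic near $\Sigma$ put
\[
[f,g]=i\sum_{p\in\Sigma}\Res_p fg^\#.
\]
Then $\overline{[g,f]}=-[f,g]$, and $[xf,g]=[f,xg]$ for real $x\in\cM(X)$. The form vanishes if $f,g$ are both holomorphic near $\Sigma$. By the residue theorem it also vanishes on $\cR\times\cR$, and \eqref{eq:cauchy} gives
\begin{equation}\label{eq:repr}
r(p)=-[r,K(\cdot,p)]\qquad(r\in\cR,\ p\notin\Sigma).
\end{equation}

We first remove $\alpha$ and $\beta$ from the structure identity.

\begin{lemma}\label{lem:coll}
Let $y$ be real and nonconstant, and let $x=1/(y-\gamma)$ with $\gamma\in\R$, or $x=y$. Suppose that the poles of $x$ lie in $\Sigma$, that the fibers of $y$ over $\alpha,\beta$ lie in $\Omega$, and that $\cX$ is invariant under $M=M^x$, $R^y_\alpha$ and $R_\beta^y$. Then \eqref{eq:SI} is equivalent to
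\begin{equation}\label{eq:coll}
\ip{F}{MG}-\ip{MF}{G}=[xF,G]\qquad(F,G\in\cX).
\end{equation}
\end{lemma}

\begin{proof}
Put $Q_\alpha=I-(\alpha-\gamma)M$ in the first case and $Q_\alpha=M-\alpha$ in the second. By \eqref{eq:mult}, $Q_\alpha$ is invertible on $\cX$, with inverse $I+(\alpha-\gamma)R^y_\alpha$ or $R^y_\alpha$ respectively. We substitute $f=Q_\alpha F$ and $g=Q_\beta G$ in \eqref{eq:SI}.

In the first case $F=(y-\gamma)MF+F_\gamma$, so $f=(y-\alpha)MF+F_\gamma$. By uniqueness in \eqref{eq:div}, $R^y_\alpha f=MF$ and $f_\alpha=F_\gamma$, and likewise for $g$. The left side of \eqref{eq:SI} becomes $\ip{MF}{G}-\ip{F}{MG}$. The right side, computed from \eqref{eq:brace} with $\lambda=\gamma$, is $-i\sum\Res xFG^\#=-[xF,G]$.

In the second case $f=(y-\alpha)F-(yF)_-$, so $R^y_\alpha f=F$ and $f_\alpha=MF-yF$, and likewise for $g$. The left side becomes $\ip{F}{MG}-\ip{MF}{G}$. The right side, computed from the last sum in \eqref{eq:brace}, is $i\sum\Res yFG^\#=[yF,G]$.
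\end{proof}

The right side of \eqref{eq:coll} involves only finitely many Taylor coefficients of $F$ and $G$. So \eqref{eq:coll} implies that $M-M^*$ has finite rank.

For the same reason $f\mapsto[f,r]$ is a bounded functional on $\cX$ for each $r\in\cR$. Define a linear map $\Lambda:\cR\to\cX$ and a space $W$ by
\[
\ip{f}{\Lambda r}=[f,r]\quad(f\in\cX),\qquad\qquad W=\{r+\Lambda r:\ r\in\cR\}.
\]
Thus $w_+=\Lambda w_-$ for $w\in W$, and every choice of principal parts at $\Sigma$ belongs to exactly one element of $W$.

\begin{lemma}\label{lem:W}
We have $[w,w']=0$ for all $w,w'\in W$. If $x$ is real with poles in $\Sigma$, and both $f$ and $M^xf$ belong to $\cX$, then
\begin{equation}\label{eq:key}
[f,xw]=\ip{M^xf}{w_+}+[xf,w_+]\qquad(w\in W).
\end{equation}
\end{lemma}

\begin{proof}
First, $[w,w']=[w_+,w'_-]+[w_-,w'_+]=\ip{w_+}{w'_+}-\overline{\ip{w'_+}{w_+}}=0$. Next, $[f,xw]=[xf,w_-]+[xf,w_+]$. Since $[(xf)_-,w_-]=0$, the first term is $[M^xf,w_-]=\ip{M^xf}{w_+}$.
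\end{proof}

The formula for the kernel can be expressed in terms of $W$.

\begin{lemma}\label{lem:kernel}
Let $\cL'$ be admissible, with Cauchy kernel $K'$, and let $\cR'$ be its space of global meromorphic sections with poles only in $\Sigma$. Let $T:\cL'\to\cL$ be holomorphic on $\Omega$ and preserve the pairings near $\Sigma$. Then $W=T\cR'$ if and only if
\[
K_\cX(q,p)+K(q,p)=T(q)K'(q,p)\overline{T(p)}\qquad\text{on }\Omega\times\Omega.
\]
\end{lemma}

\begin{proof}
Fix $p\in\Omega\setminus\Sigma$, and let $G_p$ and $G_p'$ be the left and right sides as sections in $q$. Both are holomorphic near $\Sigma$. For $r\in\cR$ we have
$(\Lambda r)(p)=\ip{\Lambda r}{K_\cX(\cdot,p)}=-[r,K_\cX(\cdot,p)]$.
With \eqref{eq:repr} this gives $(r+\Lambda r)(p)=-[r,G_p]$. For $\rho\in\cR'$, the analogue of \eqref{eq:repr} for $\cL'$ gives $(T\rho)(p)=-[T\rho,G'_p]$.

Since $T$ preserves the pairings, it is invertible near $\Sigma$. Hence $\rho\mapsto r=(T\rho)_-$ is a bijection of $\cR'$ onto $\cR$. As $[T\rho,G_p']=[r,G_p']$, we obtain
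\[
(T\rho-r-\Lambda r)(p)=[r,G_p-G'_p].
\]
The left side vanishes for all $\rho$ and $p$ exactly when $W=T\cR'$. The right side vanishes for all $r$ exactly when $G_p-G_p'$ vanishes to infinite order at $\Sigma$, that is, identically on $\Omega$. The points $p\in\Sigma$ follow by continuity.
\end{proof}

The last lemma does not involve $\cX$.

\begin{lemma}\label{lem:global}
Let $x_1,x_2$ be nonconstant generators of $\cM(X)$ such that $(x_1,x_2)$ is an injective holomorphic immersion of $X\setminus\Sigma$ in $\C^2$. Let $\omega$ be a meromorphic differential on a connected open set $V\supset\Sigma$, and suppose that
\begin{equation}\label{eq:annih}
\sum_{q\in\Sigma}\Res_q a\omega=0\qquad\text{for all }a\in\C[x_1,x_2].
\end{equation}
Then $\omega$ extends to a meromorphic differential on $X$ with no poles outside $\Sigma$.
\end{lemma}

\begin{proof}
Surround the points of $\Sigma$ by small circles. For large $\lambda$ the fiber $x_1^{-1}(\lambda)$ lies inside them, and $1/(x_1-\lambda)=-\sum_{m\ge0} x_1^m\lambda^{-m-1}$ uniformly on them. By \eqref{eq:annih}, the integral of $x_2^j\omega/(x_1-\lambda)$ over the circles is zero. So for large $\lambda$
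\begin{equation}\label{eq:trace}
\sum_{x_1(p)=\lambda}x_2(p)^j\frac{\omega}{dx_1}(p)=-\sum_{q\in\Sigma}\Res_q\frac{x_2^j\,\omega}{x_1-\lambda}=:\phi_j(\lambda).
\end{equation}
Each $\phi_j$ is rational. Indeed, when $1/(x_1-\lambda)$ is expanded at $q$ in powers of $1/x_1$ or of $x_1-x_1(q)$, only finitely many terms contribute to the residue.

Let $n=\deg x_1$. The functions $1,x_2,\dots,x_2^{n-1}$ form a basis of $\cM(X)$ over $\C(x_1)$, and the trace form is nondegenerate. Hence some $h\in\cM(X)$ satisfies $\Tr(x_2^jh)=\phi_j(x_1)$ for $0\le j<n$. On the fiber over a large $\lambda$, the values of $h$ and of $\omega/dx_1$ then solve the same Vandermonde system \eqref{eq:trace}. It is nonsingular because $x_2$ separates the points of that fiber. So $\omega=h\,dx_1$ on an open set, and hence on $V$.

Suppose that $h\,dx_1$ has a pole of order $m$ at some $q\notin\Sigma$. There is an affine function $\ell$ of $x_1,x_2$ with a simple zero at $q$. For each other pole $q'\notin\Sigma$ there is an affine function $\ell_{q'}$ vanishing at $q'$ but not at $q$. Take $a=\ell^{m-1}\prod\ell_{q'}^N$ with $N$ large. The only pole of $ah\,dx_1$ outside $\Sigma$ is then a simple pole at $q$. This contradicts \eqref{eq:annih} and the residue theorem.
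\end{proof}

\section{Proof of the structure theorem}\label{sec:proof}

\subsection{Proof of part (a)}
Put $x_k=1/(y_k-\gamma_k)$, or $x_k=y_k$ if $\gamma_k=\infty$, and let
\[
M_k=M^{x_k},\qquad\Sigma=\Sigma_0\cup y_1^{-1}(\gamma_1)\cup y_2^{-1}(\gamma_2).
\]
The map $(x_1,x_2)$ differs from $(y_1,y_2)$ by an automorphism of $\PP^1\times\PP^1$, so it satisfies the hypothesis of Lemma \ref{lem:global}. By \eqref{eq:mult} and Lemma \ref{lem:coll}, the operators $M_1,M_2$ commute and satisfy \eqref{eq:coll}.

The open set $V=\Omega\cup(X\setminus X_\R)$ is symmetric. It is also connected, because $\Omega$ is a connected neighborhood of the nonempty symmetric set $\Sigma$.

\begin{step}
The elements of $\cX$ extend meromorphically to $V$. Off a fixed closed discrete subset of $V$, disjoint from $\Omega$, the extensions are holomorphic and the point evaluations are bounded.
\end{step}

Let $V_k=\{p\notin\Sigma:\ x_k(p)\notin\R\}$. If $p\notin\Sigma$ lies in neither set, then $(x_1,x_2)$ takes the same value at $p$ and $\tau p$, so $p\in X_\R$. Thus $V=\Omega\cup V_1\cup V_2$.

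For $f\in\cX$, and $p\in V_k$ with $\lambda_k=x_k(p)\notin\spec M_k$, define
\begin{equation}\label{eq:ext}
f_k(p)=-(x_kF_k)_-(p),\qquad F_k=(M_k-\lambda_k)^{-1}f .
\end{equation}
The map $F\mapsto(x_kF)_-$ is bounded from $\cX$ into the finite dimensional space $\cE_{x_k}$, and the resolvent is meromorphic off $\R$. So $f_k$ is meromorphic on $V_k$. It is holomorphic, and bounded as a functional of $f$, wherever $x_k(p)\notin\spec M_k$.

It remains to check that the definitions agree. The identity $f=(x_k-\lambda_k)F_k-(x_kF_k)_-$ shows that $f_k=f$ on $V_k\cap\Omega$. If both $f_1(p)$ and $f_2(p)$ are defined, let $H=(M_1-\lambda_1)^{-1}(M_2-\lambda_2)^{-1}f$. Then $(x_2-\lambda_2)H=F_1+r$ with $r\in\cR$, so
\[
\big((x_1-\lambda_1)(x_2-\lambda_2)H\big)_-=(x_1F_1)_-+(x_1-\lambda_1)r .
\]
The value at $p$ is $-f_1(p)$. The left side is symmetric in the two indices, so $f_1(p)=f_2(p)$. This proves Step 1.

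From now on we replace $\Omega$ by the complement in $V$ of this discrete set, which is connected and dense in $X$. By the identity theorem, this does not change $M_k$, $\Lambda$ or $W$.

\begin{step}
For $w,w'\in W$, the differential $ww'^\#$ extends meromorphically to $X$ and has no poles outside $\Sigma$.
\end{step}

Let $w\in W$ and $f\in\cX$. By \eqref{eq:key} and \eqref{eq:coll},
\[
[f,(x_kw)_-]=[f,x_kw]=\ip{M_kf}{w_+}+[x_kf,w_+]=\ip{f}{M_kw_+}.
\]
So $\Lambda(x_kw)_-=M_kw_+=(x_kw)_+$, that is, $x_kw\in W$. By Lemma \ref{lem:W}, $[aw,w']=0$ for every $a\in\C[x_1,x_2]$. Now apply Lemma \ref{lem:global} to $\omega=ww'^\#$, which is meromorphic on $V$ by Step 1.

\begin{step}
There are an admissible bundle $\cL'$ and a pairing-preserving map $T:\cL'\to\cL$, meromorphic on $V$ and holomorphic on $\Omega$, with $W=T\cR'$.
\end{step}

Fix a nonzero $w_0\in W$ and put $\omega_0=w_0w_0^\#$. By Step 2, $w/w_0=ww_0^\#/\omega_0$ belongs to $\cM(X)$ for every $w\in W$. Let $J$ be the space of these quotients, and define
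\[
D(p)=\ord_pw_0\quad(p\in\Sigma),\qquad\qquad D(p)=\sup_{0\ne h\in J}(-\ord_ph)\quad(p\notin\Sigma).
\]
We have $1\in J$, and $hh'^\#\omega_0$ is holomorphic off $\Sigma$ for all $h,h'\in J$. Hence $D(p)\geq0$ and $D(p)+D(\tau p)\le\ord_p\omega_0$ for $p\notin\Sigma$. On $\Sigma$ the second relation is an equality. So $D$ is a divisor, and
\begin{equation}\label{eq:deg}
D+\tau D\le(\omega_0),\qquad\deg D\le g_X-1.
\end{equation}

Let $\cL'=\mathcal O(D)$, let $s$ be a meromorphic section of $\cL'$ with divisor $D$, and put $T=w_0/s$. This is a meromorphic map $\cL'\to\cL$ on $V$. By the definition of $D$ it is holomorphic and invertible near $\Sigma$, and $T^{-1}W=Js\subset\cR'$, where $\cR'$ consists of the global sections of $\cL'$ with poles only in $\Sigma$. For each $p\in\Omega\setminus\Sigma$ some section $hs\in Js$ is nonzero at $p$. So $T=hw_0/(hs)$ is holomorphic there too.

The space $T^{-1}W$ realizes all principal parts at $\Sigma$, because $W$ does. Therefore $h^0(D+m\Sigma)=h^0(D)+m|\Sigma|$ for $m\ge0$. For large $m$, Riemann--Roch turns this into
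\[
h^0(D)=\deg D+1-g_X .
\]
Comparing with \eqref{eq:deg}, we get $h^0(D)=0$, $\deg D=g_X-1$ and $D+\tau D=(\omega_0)$.

The last equality shows that $(hs)(h's)^\#=hh'^\#\omega_0$ defines a pairing on $\cL'$, and $T$ preserves the pairings by construction. So $\cL'$ is admissible. An element of $\cR'$ is now determined by its principal parts, so $\cR'=T^{-1}W$.

\begin{step}
We may take $\cL'=\cL_\zeta$ with $\zeta\in T_\nu$, and then $K_\cX=K_T$ and $T$ is $(\zeta,\tz)$-expansive.
\end{step}

By Proposition \ref{prop:tori} we can identify $\cL'$ with some $\cL_\zeta$, where $\zeta\in T_{\nu'}$ and $\vartheta(\zeta)\ne0$, so that its pairing is $c=\pm1$ times the standard one. Then $K'=cK_\zeta$, and Lemma \ref{lem:kernel} gives
\[
c\,T(p)K_\zeta(p,q)\overline{T(q)}=K_\cX(p,q)+K_{\tz}(p,q).
\]
Take $p=q\in\Omega$ close to $X_j$, on the side where $K_{\tz}(p,p)>0$. Since $K_\cX(p,p)\ge0$, we get $cK_\zeta(p,p)>0$. Hence $c(-1)^{\nu'_j}=(-1)^{\nu_j}$ for every $j$. The case $j=0$ gives $c=1$, and the others give $\nu'=\nu$.

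Thus $T(p)\overline{T(\tau p)}=1$ and $K_T=K_\cX$ on $\Omega\times\Omega$. As $\Omega$ is dense, $K_T$ is positive on all of $\Omega_T$ by continuity. This proves (a). \qed

\subsection{Proof of part (b)}
The kernel $K_T$ is holomorphic in $(p,\overline q)$ on $\Omega=\Omega_T$, so the elements of $\cX$ are holomorphic there. Let $\Sigma$ be the set of poles of $y$, and write $M=M^y$. The set $\Omega\setminus X_\R$ is dense in $\Omega$ and is obtained from $X\setminus X_\R$ by removing a closed discrete set. Hence the nonempty symmetric set $\Sigma$ meets every component of $\Omega$.

Lemma \ref{lem:kernel} gives $W=T\cR'$, and therefore $yW\subset W$. Put $\cD=\Lambda\cR=\{w_+:w\in W\}$. This subspace is dense in $\cX$, since a section orthogonal to it vanishes to infinite order at $\Sigma$. It is invariant under $M$, since $Mw_+=(yw)_+$. For $f\in\cD$ and $w\in W$ we have $[f,yw]=\ip{f}{(yw)_+}$, so \eqref{eq:key} becomes
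\begin{equation}\label{eq:collD}
\ip{f}{Mg}-\ip{Mf}{g}=[yf,g]\qquad(f,g\in\cD).
\end{equation}

We show next that $M$ is bounded on $\cD$. Let $Bf=\Lambda(yf)_-$. This is a bounded finite rank operator on $\cX$ with range in $\cD$, and $\ip{f}{Bg}=[yf,g]=-\ip{Bf}{g}$. By \eqref{eq:collD}, the operator $N=M-\frac12B$ is symmetric on $\cD$, and it maps $\cD$ into itself.

Choose small disjoint discs around the points of $\Sigma$. The formula
\[
Nf=yf-(yf)_--\tfrac12\Lambda(yf)_-
\]
also defines $N$ on the Banach space of bounded holomorphic sections on these discs. It is bounded there by the maximum principle, since $(yf)_-$ depends on finitely many Taylor coefficients. Let $b$ be its norm on that space. For $f=\Lambda r\in\cD$, Cauchy's estimates give
\[
\|N^nf\|^2=\ip{N^{2n}f}{f}=[N^{2n}f,r]\le C_f\,b^{2n}.
\]
On the other hand, symmetry gives $\|N^nf\|^2\le\|N^{n-1}f\|\,\|N^{n+1}f\|$. By induction, $\|Nf\|^n\le\|f\|^{n-1}\|N^nf\|$. Taking $n$-th roots and letting $n\to\infty$, we obtain $\|Nf\|\le b\|f\|$.

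So $M=N+\frac12B$ extends from $\cD$ to a bounded operator on $\cX$. The extension is $M^y$, because convergence in $\cX$ implies locally uniform convergence. Thus $\cX$ is invariant under $M^y$, and \eqref{eq:collD} extends by continuity to \eqref{eq:coll}.

Finally, suppose that $y^{-1}(\alpha)\subset\Omega$. If $\alpha$ is real, what we have just proved, applied to $1/(y-\alpha)$, shows that $R^y_\alpha\cX\subset\cX$. If $\alpha$ is not real, $M-\alpha$ is Fredholm of index zero, and it is injective because $R^y_\alpha(M-\alpha)=I$ by \eqref{eq:mult}. So it is onto, and again $R^y_\alpha\cX\subset\cX$. Lemma \ref{lem:coll} now gives the structure identity at all $\alpha,\beta$ whose fibers lie in $\Omega_T$. \qed

\begin{thebibliography}{99}

\bibitem{APV} D. Alpay, A. Pinhas and V. Vinnikov, \emph{de Branges spaces on compact Riemann surfaces and a Beurling--Lax type theorem}, Adv. Math. \textbf{373} (2020), 107315. Statements and numbering are cited from arXiv:1806.08670.

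\bibitem{APV2} D. Alpay, A. Pinhas and V. Vinnikov, \emph{Commuting operators over Pontryagin spaces with applications to system theory}, arXiv:1806.10704.

\bibitem{AV02} D. Alpay and V. Vinnikov, \emph{Finite dimensional de Branges spaces on Riemann surfaces}, J. Funct. Anal. \textbf{189} (2002), 283--324.

\bibitem{BH} J. A. Ball and J. W. Helton, \emph{A Beurling--Lax theorem for the Lie group $U(m,n)$ which contains most classical interpolation theory}, J. Operator Theory \textbf{9} (1983), 107--142.

\bibitem{dB} L. de Branges, \emph{Some Hilbert spaces of analytic functions. I}, Trans. Amer. Math. Soc. \textbf{106} (1963), 445--468.

\bibitem{Fay} J. D. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{GK} I. C. Gohberg and M. G. Kre\u\i n, \emph{Introduction to the theory of linear nonselfadjoint operators}, Transl. Math. Monogr. 18, Amer. Math. Soc., 1969.

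\bibitem{Krein} M. G. Kre\u\i n, \emph{Compact linear operators on functional spaces with two norms}, Integral Equations Operator Theory \textbf{30} (1998), 140--162 (translation of the 1947 original).

\bibitem{Lax} P. D. Lax, \emph{Symmetrizable linear transformations}, Comm. Pure Appl. Math. \textbf{7} (1954), 633--647.

\bibitem{KLMV} M. S. Liv\v sic, N. Kravitsky, A. S. Markus and V. Vinnikov, \emph{Theory of commuting nonselfadjoint operators}, Kluwer, 1995.

\bibitem{Mum} D. Mumford, \emph{An algebro-geometric construction of commuting operators and of solutions to the Toda lattice equation, Korteweg de Vries equation and related non-linear equations}, Proc. Int. Symp. Algebraic Geometry (Kyoto, 1977), Kinokuniya, 1978, 115--153.

\bibitem{SW} G. Segal and G. Wilson, \emph{Loop groups and equations of KdV type}, Publ. Math. IH\'ES \textbf{61} (1985), 5--65.

\bibitem{Serre} J.-P. Serre, \emph{Algebraic groups and class fields}, Grad. Texts in Math. 117, Springer, 1988.

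\bibitem{V93} V. Vinnikov, \emph{Self-adjoint determinantal representations of real plane curves}, Math. Ann. \textbf{296} (1993), 453--479.

\bibitem{V98} V. Vinnikov, \emph{Commuting operators and function theory on a Riemann surface}, in: Holomorphic spaces, MSRI Publ. 33, Cambridge Univ. Press, 1998, 445--476.

\end{thebibliography}

\end{document}
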